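\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\bf Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\dbar}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\I}{\mathfrak{Im}\,}
\newcommand{\R}{\mathfrak{Re}\,}
\newcommand{\LO}{L^2\mathcal O}

\begin{document}

\title{Bergman spaces of $G$-manifolds for arbitrary Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be any Lie group and $M$ a strongly pseudoconvex complex manifold on whose closure $G$ acts freely, properly and cocompactly by biholomorphisms. We show that the Bergman space of $M$ is either zero or of infinite $G$-dimension. The second case occurs exactly when the bounded holomorphic vector fields on an invariant neighborhood of $\bar M$ span some tangent space. We also give a sufficient condition at a single boundary point, stated in terms of the coadjoint action. It holds if $G$ is unimodular or if a boundary orbit is complex-tangential. It also holds for every $M$ if $\mathfrak g^*$ has a nonconstant invariant polynomial, for instance if the center of $G$ has positive dimension.
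\end{abstract}

\maketitle
{\tiny\tableofcontents}

\section{Introduction}

\subsection{General setting}

Let a Lie group $G$, possibly disconnected, act properly by biholomorphisms on a complex manifold $\widetilde M$ of dimension $n$. Let $M\subset\widetilde M$ be a connected, invariant open set whose boundary $bM$ is nonempty, smooth and strongly pseudoconvex, and suppose that $\bar M/G$ is compact. We call $M$ a \emph{$G$-manifold}, and a \emph{$G$-bundle} if the action is free.

Fix an invariant Hermitian metric $\omega$, with volume form $dV$, and an invariant defining function $\rho$. Put $M_t=\{\rho<t\}$. After shrinking $\widetilde M$ and composing $\rho$ with a convex function, we may assume that $\bar M_1/G$ is compact, that $\rho$ is plurisubharmonic (psh), and that $\rho$ is strictly psh without critical points on the \emph{collar} $\{|\rho|\le1\}$. All levels $t$ will lie in $[-1,1]$. Pointwise norms refer to $\omega$, which is complete on $\bar M_1$.

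The \emph{Bergman space} $\LO(M)$ consists of the holomorphic functions in $L^2(M,dV)$. For an orthonormal basis $(e_j)$, the Bergman kernel $K=\sum|e_j|^2$ is invariant. Let $dg$ be a left Haar measure, choose $0\le c_G\in C_c^\infty(\widetilde M)$ with $\int_Gc_G(g^{-1}x)\,dg=1$ on $\bar M_1$, and set
\[\dim_G\LO(M)=\int_Mc_GK\,dV.\]
For unimodular $G$ this is the von Neumann dimension. For any $G$, its finiteness is independent of the choices made.

Della Sala and Perez \cite[Thm.\ 1.1]{DSP2} proved that $\dim_G\LO(M)=\infty$ for a $G$-bundle under two hypotheses: $G$ is unimodular, and some boundary orbit is tangent to the complex tangent space $T^c_p(bM)$. Some hypothesis is needed, since Gromov, Henkin and Shubin \cite{GHS} found a nonunimodular $G$-bundle with $\LO(M)=\{0\}$. Our first result gives necessary and sufficient conditions for every group.

\begin{theorem}\label{main}
For any Lie group $G$ and any $G$-bundle $M$, the following are equivalent.
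\begin{enumerate}
\item $\LO(M)\ne\{0\}$.
\item $\dim_G\LO(M)=\infty$.
\item Near each point of a dense open subset of $bM$ we have $K\ge c|\rho|^{-n-1}$ for some $c>0$.
\item There is a nonzero $f\in\mathcal O(M)$ such that $f\circ g\to0$ locally uniformly as $g\to\infty$ in $G$.
\item For some $t>0$, the bounded holomorphic vector fields on $M_t$ span $T^{1,0}_x$ at some point $x$.
\item For some $t>0$, $M_t$ carries a potential and an anticanonical weight in the sense of Definition \ref{weights}.
\end{enumerate}
\end{theorem}

\begin{rem}
Any nonzero holomorphic function in $L^p(M)$, $0<p<\infty$, satisfies (4). The exponent in (3) is optimal, by the mean value inequality on polydiscs. Freeness is used only in the implication (4)$\Rightarrow$(6).
\end{rem}

\subsection{A condition at one boundary point}

For $\xi\in\mathfrak g$ let $\xi_M$ be the vector field it generates, and let $J$ be the complex structure. The \emph{moment map} $\mu:\widetilde M\to\mathfrak g^*$ is
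\[\mu_x(\xi)=-d\rho_x(J\xi_M).\]
The tangency condition at $p\in bM$ says that $\mu_p=0$.

\begin{definition}\label{null}
The \emph{null cone} $\mathcal N(G)$ is the set of $\nu\in\mathfrak g^*$ for which there are $\nu_j\to\nu$ and $g_j\in G$ with
\[\nu_j\circ\Ad_{g_j}\to0\qquad\text{and}\qquad\det\Ad_{g_j}\to0.\]
\end{definition}

This is a closed cone, and it is empty exactly when $G$ is unimodular.

\begin{theorem}\label{point}
Let $M$ be a $G$-manifold and $N\subset G$ a closed normal subgroup, possibly trivial, which acts freely on $\bar M$. Suppose that for some $p\in bM$ the covector $\mu_p$ vanishes on $\mathfrak n$ and does not belong to $\mathcal N(G/N)$. Then {\rm(1)--(6)} hold.
\end{theorem}

Taking $N=\{e\}$ and $N=G$, we see that each of the two hypotheses of \cite{DSP2} suffices alone. The theorem also applies when both fail, and for many nonunimodular groups it requires nothing of the bundle.

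\begin{corollary}\label{groups}
If $\mathcal N(G)$ has empty interior, then $\dim_G\LO(M)=\infty$ for every $G$-bundle $M$, and the representation of $G$ in $\LO(M)$ is faithful. This applies whenever $\mathfrak g^*$ has a nonconstant $G$-invariant polynomial, in particular whenever the center of $G$ has positive dimension.
\end{corollary}

\subsection{A family of solvable groups}

As a model, consider for $-1\le\alpha<1$ the group $G_\alpha$ of maps
\[(z_1,z_2)\mapsto(\lambda^\alpha z_1+b_1,\ \lambda z_2+b_2),\qquad\lambda>0,\quad b_1,b_2\in\mathbb R.\]
It is unimodular only for $\alpha=-1$. Let $\nu_1,\nu_2$ be the values of $\nu\in\mathfrak g^*$ on the two translations. For $\alpha\le0$, the function $|\nu_1||\nu_2|^{-\alpha}$ is continuous and invariant. It therefore vanishes on the null cone, and Cor.\ \ref{groups} applies. For $\alpha>0$, the domain $\{|\I z_1|<(\I z_2)^\alpha\}$ in $\{\I z_2>0\}$ is a $G_\alpha$-bundle of the kind found in \cite{GHS}, and its Bergman space is zero. Thus in this family Cor.\ \ref{groups} covers exactly the groups for which its conclusion is true. We prove a more general statement in Sect.\ \ref{tubes}.

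\subsection{The Levi problem and the $G$-Fredholm property}

For discrete groups, $\dim_G\LO(M)=\infty$ is a theorem of \cite{GHS}; Brudnyi \cite{Br} treated coverings which need not be regular. For unimodular Lie groups, Perez \cite{P1} showed that the $\dbar$-Neumann Laplacian is $G$-Fredholm. He deduced in \cite{P2} that the Bergman space is large if convolutions preserve the singularity of a negative power of the Levi polynomial. That condition was verified in \cite{DSP1,DSP2}. For compact groups, invariant holomorphic functions and the boundary moment map are studied in \cite{HHLS}.

Like \cite{GHS,P2}, we compare almost holomorphic sections with the low spectrum of the Laplacian on $(0,1)$-forms. Since no trace is available, we split the group in two. Where $|\det\Ad_g|$ is bounded below, a Hilbert--Schmidt estimate survives. It is a form of the mass transport principle \cite{BLPS}; compare also \cite[\S2]{P2}. On the rest of the group we use that equivariant operators preserve frequencies, an idea familiar from wave front sets of representations \cite{Ho}. This produces bounded holomorphic vector fields. Their flows give psh functions, by the boundary distance method of Hirschowitz \cite{Hi}, and $L^2$ estimates then apply. The necessity of (5) and (6) rests on the theory of $1$-convex maps \cite{KS,Siu}.

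\section{Weights and bounded vector fields}

\subsection{Potentials and weights}

Let $\Lambda=\Lambda^nT^{1,0}\widetilde M$ be the anticanonical bundle. We write $\Theta_L$ for the curvature form of a Hermitian line bundle $L$.

\begin{definition}\label{weights}
A \emph{potential} on $M_t$ is an invariant psh function $\varphi\not\equiv-\infty$ such that $e^\varphi$ is continuous and $\varphi$ is strictly psh where it is finite. A \emph{weight} for $L$ on $M_t$ is an invariant quasi-psh function $\psi\not\equiv-\infty$ with $\ddb\psi+\Theta_L\ge0$. It is \emph{anticanonical} if $L=\Lambda$.
\end{definition}

Potentials and weights are bounded above on $M_s$ for $s<t$. We call a manifold \emph{almost complete K\"ahler} if the complement of some closed, locally pluripolar set carries a complete K\"ahler metric.

\begin{lemma}\label{complete}
If $M_t$ has a potential, then $M_s$ is almost complete K\"ahler for $-1<s<t$.
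\end{lemma}

\begin{proof}
Assume that $\varphi\le-2$ on $M_s$, and let $P=\{\varphi=-\infty\}$. Off $P$ we have $\ddb\varphi\ge2\gamma\omega$ with $\gamma$ positive, continuous and invariant. Richberg's theorem \cite[I.5.21]{D2} gives a smooth $\varphi'$ off $P$ with $\varphi\le\varphi'\le\varphi+1$ and $\ddb\varphi'\ge\gamma\omega$. On $M_s\setminus P$ take the K\"ahler form
\[\ddb\big(\varphi'-\log(-\varphi')-\log(s-\rho)\big).\]
Along a path of finite length, $\log(-\varphi')$ and $\log(s-\rho)$ are bounded. So the path stays in a subset of $M_s\setminus P$ which is compact modulo $G$. There $\gamma$ is bounded below, and the path converges because $\omega$ is complete.
\end{proof}

\subsection{Estimation of the Bergman kernel}

We use Demailly's theorem \cite[Thm.\ 5.1]{D1} in the following form. Let $X$ admit a complete K\"ahler metric, and let $L$ have a singular metric with curvature at least $\theta$, a smooth, closed, semipositive form. Let $\alpha$ be a $\dbar$-closed $L$-valued $(n,1)$-form supported where $\theta>0$. Then $\dbar v=\alpha$ has a solution with $\int_X|v|^2\le\int_X|\alpha|_\theta^2\,dV_\theta$, provided the right side is finite.

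\begin{prop}\label{kernel}
Let $-1<s<t$. Suppose that $M_s$ is almost complete K\"ahler and that $M_t$ has an anticanonical weight $\psi$. Then the Bergman kernel $K_s$ of $M_s$ satisfies $K_s\ge c(s-\rho)^{-n-1}$ near each point of a dense open subset of $bM_s$. Moreover, $\LO(M_s)$ contains $n$ functions whose differentials are independent at some point, and $\LO(M_s,\Lambda)\ne\{0\}$.
\end{prop}

\begin{proof}
By Bombieri's theorem \cite[VIII.7]{D2}, $e^{-2\psi}$ is locally integrable outside a proper analytic set. Take $q\in bM_s$ outside this set, a small coordinate ball $U$ about $q$, and $\chi\in C_c^\infty(U)$ equal to $1$ near $q$. For $x\in M_s$ near $q$, put $\epsilon=s-\rho(x)$. Let $q'$ be the boundary point nearest to $x$ and $h$ the Levi polynomial at $q'$, so that $\rho-s\ge\R h+c|z-q'|^2$ on $U$. Set
\[u_0=\chi\,(\epsilon-h)^{-n-2},\qquad u_j=z_ju_0\quad(1\le j\le n).\]
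On $U\cap M_s$ we have $|\epsilon-h|\ge c(\epsilon+|\rho-s|+|\I h|+|z-q'|^2)$. Using $\rho$ and $\I h$ as two of the real coordinates, we obtain $\|u_0\|^2\le C\epsilon^{-n-3}$. The forms $\dbar u_j$ are bounded uniformly in $x$.

Regard functions as $\Lambda$-valued $(n,0)$-forms, and multiply the metric of $\Lambda$ by $e^{-\psi-\rho}$. Demailly's theorem with $\theta=\ddb\rho$ solves $\dbar v_j=\dbar u_j$ off a closed pluripolar set, with $\int|v_j|^2e^{-\psi-\rho}dV\le C$. As $\psi$ is bounded above, $\|v_j\|\le C$. Closed pluripolar sets are removable for $L^2$ holomorphic functions \cite{Sic}, so $f_j=u_j-v_j\in\LO(M_s)$.

On a ball of radius $c\epsilon$ about $x$ we have $|u_0|\ge c\epsilon^{-n-2}$. The $v_j$ are holomorphic on the doubled ball, so $|v_j|\le C\epsilon^{-n}$. Hence
\[K_s(x)\ge|f_0(x)|^2/\|f_0\|^2\ge c\epsilon^{-n-1}.\]
Also $f_j/f_0=z_j+O(\epsilon^2)$ on the ball. By Cauchy's estimates, $df_0,\dots,df_n$ span the cotangent space at $x$ for small $\epsilon$. The same construction with $\Lambda^2$ and $e^{-2\psi-\rho}$ gives a nonzero $L^2$ section of $\Lambda$.
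\end{proof}

\begin{rem}\label{faithful}
As $x\to q$ we have $\|f_0\|\to\infty$, while the norm of $f_0$ outside any neighborhood of $q$ stays bounded. Thus an element of $G$ which acts trivially on $\LO(M_s)$ fixes $q$.
\end{rem}

\subsection{Flows of bounded vector fields}

\begin{prop}\label{flows}
Let $0<s<t$. If the bounded holomorphic vector fields on $M_t$ span some tangent space, then $M_s$ has a potential and an anticanonical weight.
\end{prop}

\begin{proof}
Let $\mathcal V$ be the set of holomorphic vector fields on $M_t$ with $|V|\le1$. It is $G$-invariant, and compact by Montel's theorem. The function $\log\max_{V_j\in\mathcal V}|V_1\wedge\dots\wedge V_n|^2$ is an anticanonical weight.

Write $e^{\zeta V}$ for the time-one map of $\zeta V$. The set of $(x,\zeta)\in M_t\times\mathbb C$ such that $e^{\zeta V}x$ is defined for all $V\in\mathcal V$ is open. On it
\[u(x,\zeta)=\max_{V\in\mathcal V}\rho(e^{\zeta V}x)\]
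is continuous, psh, invariant in $x$, and a nondecreasing function of $|\zeta|$. Trajectories have bounded speed, so they continue as long as they stay in $\bar M_s$. Hence $\{u\le s\}$ is closed in $M_t\times\mathbb C$, and
\[\{u<s\}=\{(x,\zeta):x\in M_s,\ |\zeta|<\tau(x)\},\qquad0<\tau\le\infty,\]
is a Hartogs domain which is pseudoconvex over small balls of $M_s$. It follows that $-\log\tau$ is psh.

If $\tau(x)<\infty$, then $u(x,\tau(x))=s>u(x,0)$. Since $u$ is convex in $\log|\zeta|$, we get $u(x,r)>s$ for $r$ slightly larger than $\tau(x)$. Therefore $\tau$ is continuous. It is not identically infinite. Indeed, some $V\in\mathcal V$ is nonzero at some $x\in bM_s$. Then $\rho(e^{\zeta V}x)$ is strictly subharmonic near $\zeta=0$, so $u(x,r)>s$ for small $r>0$, and $\tau$ is finite at nearby points of $M_s$.

Suppose that $\tau(x_0)<\infty$, and choose $0<r<r'<\tau(x_0)$ with $u(x_0,r)>0$. Near $x_0$, the function $u(\cdot,r)$ is the maximum of a compact family of pull-backs of $\rho$ by local biholomorphisms into the collar. So it is strictly psh there. Choose $A$ with $A(1/r-1/r')>s$, and consider
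\[\max\{u(\cdot,r),\ A(1/\tau-1/r')\}\quad\text{on }\{\tau>r\},\]
extended to $M_s$ by the second entry. This function is invariant, continuous and psh, and it equals $u(\cdot,r)$ near $x_0$. A locally uniformly convergent positive combination of countably many such functions is strictly psh on $\{\tau<\infty\}$. Adding $-\log\tau$ gives a potential.
\end{proof}

\begin{corollary}\label{easy}
For every $G$-manifold, the conditions of Thm.\ \ref{main} satisfy
$(5)\Leftrightarrow(6)\Rightarrow(3)\Rightarrow(2)\Rightarrow(1)\Rightarrow(4)$.
\end{corollary}

\begin{proof}
Prop.\ \ref{flows} gives (5)$\Rightarrow$(6). Assume (6). Lemma \ref{complete} and Prop.\ \ref{kernel} with $s=0$ give (3). With $0<s<t$ they give a nonzero $\Xi\in\LO(M_s,\Lambda)$ and $f_1,\dots,f_n\in\LO(M_s)$ with $df_1\wedge\dots\wedge df_n\not\equiv0$. By Cauchy's estimates and invariance, $\Xi$ and the $df_j$ are bounded on $M_{s/2}$. Contracting $\Xi$ with the forms $\bigwedge_{i\ne j}df_i$ yields (5).

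If (3) holds, then $K$ is not integrable near some boundary point, which we may translate into $\{c_G>0\}$. This gives (2), and hence (1). Finally, if $f\in\LO(M)$, properness shows that $f\circ g\to0$ in $L^2_{\rm loc}$, which gives (4).
\end{proof}

\section{Some properties of the moment map}

Put $\theta=-d\rho\circ J$. Then $\mu(\xi)=\theta(\xi_M)$, and $d\theta=2\ddb\rho$ is a K\"ahler form on the collar.

\begin{lemma}\label{cone}
The cone $\mathbb R_{>0}\,\mu(bM_t)$ does not depend on $t$. If the action is free, it is open in $\mathfrak g^*$.
\end{lemma}

\begin{proof}
Invariance of $\theta$ gives $d\mu(\xi)=-\iota_{\xi_M}d\theta$. Define an invariant vector field $Z$ on the collar by $\iota_Zd\theta=\theta$. Then $Z\mu=\mu$ and $Z\rho=d\theta(Z,JZ)>0$. So each trajectory of $Z$ crosses all levels, and $\mu$ is only rescaled along it. For a free action, the formula for $d\mu$ shows that $\mu$ is a submersion on the collar.
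\end{proof}

\begin{lemma}\label{peak}
Let a closed subgroup $N$ act freely near $p\in bM_t$, and suppose that $\mu_p|_{\mathfrak n}=0$. There is a slice $S$ for $N$ through $p$ such that the open set $N\cdot S$ carries an $N$-invariant holomorphic frame $E_1,\dots,E_n$ of $T^{1,0}$ and an $N$-invariant holomorphic function $h$ with
\[h(p)=0,\qquad dh_p=2\partial\rho_p,\qquad\R h\le-c\operatorname{dist}(\cdot,p)^2\ \text{ on }S\cap\bar M_t.\]
\end{lemma}

\begin{proof}
The form $\theta$ vanishes on the orbit $N\cdot p$, hence so does $d\theta$. Thus the orbit is totally real, as was also shown in \cite[\S3]{DSP2}. The local action of the complexification of $N$ is therefore locally free at $p$. It identifies a neighborhood of $p$ with a product of a local complex group, with exponential coordinates $z'=x'+iy'$, and a ball with coordinates $z''$. The left-invariant fields of the first factor and the fields $\partial/\partial z''_j$ form a holomorphic frame commuting with $\mathfrak n$.

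Since $d\rho_p$ vanishes in the $z'$-directions, we may assume that $d\rho_p=d\R z_n$, with $z_n$ one of the $z''$. The generators of $\mathfrak n$ are tangent to $\{z''={\rm const}\}$ and have the form $\partial/\partial x'_j+O(|z|)$. They annihilate $\rho$, so $\partial\rho/\partial x_j'=O(|z|^2)$. Hence
\[\rho-t=\R z_n+q(y',z'')+O(|z|^3),\]
where $q$ is a strictly psh quadratic form, necessarily positive definite in $y'$. Kiselman's minimum principle \cite{Ki}, applied to $q-\epsilon|z''|^2$, shows that $q_0=\min_{y'}q$ is strictly psh. Write $q_0=\R P+H$, with $P(z'')$ holomorphic and $H$ a positive Hermitian form, and put $h=z_n+P$. Then
\[\rho-t=\R h+(q-q_0)+H+O(|z|^3),\]
and $(q-q_0)+H$ is positive definite in $(y',z'')$. Take for $S$ a small piece of $\{x'=0\}$. As $N$ acts freely and properly, $N\cdot S\cong N\times S$, and we extend $h$ and the frame by invariance.
\end{proof}

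\section{The boundary condition implies the existence of vector fields}

In this section we prove Thm.\ \ref{point}. Put $Q=G/N$, and fix a Euclidean norm on its Lie algebra $\mathfrak q$. Choose $t>0$ so small that $N$ acts freely near $\bar M_t$. By Lemma \ref{cone} we may assume that $p\in bM_t$.

\subsection{The $N$-invariant complex}

Fix a smooth, positive, $Q$-invariant measure $dy$ on $\bar M_t/N$ and a constant $A>0$, to be chosen below. Let $\mathcal H^q$ be the Hilbert space of $N$-invariant $T^{1,0}$-valued $(0,q)$-forms on $M_t$ with
\[\|v\|^2=\int_{M_t/N}|v|^2e^{-A\rho}dy<\infty.\]
The pull-backs $g^*$, $g\in Q$, are unitary on $\mathcal H^q$. Let $D:\mathcal H^0\to\mathcal H^1$ be the maximal realization of $\dbar$, with polar decomposition $D=U|D|$. Let $\Pi$ be the projection onto $\ker D$, and put
\[B=U\,\mathbf 1_{(0,1]}(|D|).\]
This partial isometry commutes with $Q$, and the spectral theorem gives
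\begin{equation}\label{spectral}
\|u-\Pi u\|^2\le\|Bu\|^2+\|Du\|^2.
\end{equation}
Every $v$ in the range of $B$ satisfies $\dbar v=0$, $\|D^*v\|\le\|v\|$, and $\|(DD^*)^jv\|\le\|v\|$ for all $j$.

To localize, let $\mathcal Au=\int_Nh^*u\,d_rh$ be the average with respect to right Haar measure. Define a smooth positive measure $m$ on $\bar M_t$ by $\int u\,dm=\int\mathcal Au\,dy$, and let $\|\cdot\|_m$ be the norm of $L^2(M_t,e^{-A\rho}m)$. For a real $b\in C_c^\infty(\bar M_t)$, Fubini's theorem gives
\begin{equation}\label{fubini}
\int_Q\|b\,g^*v\|_m^2\,dg=\int_{M_t/N}b^\sharp|v|^2e^{-A\rho}dy,
\end{equation}
where $b^\sharp(y)=\int_Q\mathcal A(b^2)(g^{-1}y)\,dg$. This function is invariant, continuous, independent of $A$, and positive on $G\cdot\{b\ne0\}$.

\begin{lemma}\label{interior}
If $A$ is large, there is a $b\in C_c^\infty(M_t)$ such that
\[\|v\|^2\le C\int_Q\|b\,g^*v\|_m^2\,dg\]
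for all $v$ in the range of $B$.
\end{lemma}

\begin{proof}
Averaging commutes with $\dbar$, and $\langle u,v\rangle_m=\langle\mathcal Au,v\rangle$ for $u$ with compact support in $\bar M_t$. It follows that $w=c_Gv$ lies in the domain of $\dbar^*$ in $L^2(M_t,e^{-A\rho}m)$, and that $\dbar^*w-c_GD^*v$ is bounded pointwise by $C|dc_G||v|$.

The boundary is pseudoconvex, and $\rho$ is psh, strictly so on the collar. The Morrey--Kohn--H\"ormander inequality for Hermitian metrics \cite[\S1.4]{MM} therefore gives
\[A\int_{\{\rho>-1\}}|w|^2e^{-A\rho}dm\le C\big(\|\dbar w\|_m^2+\|\dbar^*w\|_m^2+\|w\|_m^2\big),\]
with $C$ independent of $A$. Apply this to each $g^*v$ and integrate using \eqref{fubini}. The part of $\|v\|^2$ coming from $\{\rho>-1\}$ is then at most $C\|v\|^2/A$, which is at most $\|v\|^2/2$ for large $A$. Now take any $b$ with $b^\sharp>0$ on $\bar M_{-1}$.
\end{proof}

Fix such $A$ and $b$. By interior elliptic regularity, $Bu$ is smooth and $|Bu|\le C\|u\|$ on the support of $b$. Hence $bB:\mathcal H^0\to L^2(M_t,e^{-A\rho}m)$ is a Hilbert--Schmidt operator. For $\xi\in\mathfrak q$, let $L_\xi$ be the Lie derivative on $N$-invariant forms; it generates the group $\exp(\tau\xi)^*$. The interior first-order estimate for $\dbar\oplus\dbar^*$, together with \eqref{fubini}, gives
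\begin{equation}\label{elliptic}
\int_Q\|b\,L_\xi g^*v\|_m^2\,dg\le C|\xi|^2\|v\|^2\qquad(v\in\operatorname{ran}B).
\end{equation}

\subsection{Sections of high frequency}

The following lemma takes the place of the $G$-Fredholm property.

\begin{lemma}\label{key}
Let $\nu\in\mathfrak q^*\setminus\mathcal N(Q)$. Let $u_k\in\mathcal H^0$ be smooth up to the boundary and supported in a fixed compact subset of $\bar M_t/N$. Suppose that $u_k\to0$ weakly and that
\[\|L_\xi u_k-ik\nu(\xi)u_k\|=o(k)\qquad(\xi\in\mathfrak q).\]
Then $\|Bu_k\|\to0$.
\end{lemma}

\begin{proof}
There is a $\kappa>0$ such that no pair $(\nu',g)$ satisfies all three of
\[|\nu'-\nu|<\kappa,\qquad|\nu'\circ\Ad_g|<\kappa,\qquad|\det\Ad_g|<\kappa.\]
Put $v_k=Bu_k$. We split the integral of Lemma \ref{interior} into its parts over $Q_1=\{|\det\Ad_g|\ge\kappa\}$ and $Q_2=Q\setminus Q_1$.

Let $\chi$ be the characteristic function of the given compact set. By equivariance, the Hilbert--Schmidt norm $a(g)$ of $bg^*B\chi$ equals that of $bB(\chi\circ g)$. The function $\int_Q\chi(gy)\,d_rg$ is invariant and locally bounded, hence bounded. Since $d_rg=|\det\Ad_g|\,dg$, we obtain
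\[\kappa\int_{Q_1}a(g)^2dg\le\int_Qa(g)^2d_rg\le C\|bB\|_{HS}^2<\infty.\]
For each $g$, compactness gives $\|bg^*v_k\|_m\to0$, and $\|bg^*v_k\|_m\le Ca(g)$. By dominated convergence, the integral over $Q_1$ tends to zero.

Now let $g\in Q_2$. The open convex set
\[\{\nu_1+\nu_2:|\nu_1|<\kappa,\ |\nu_2\circ\Ad_g|<\kappa\}\]
does not contain $\nu$. Its support function is $\kappa|\xi|+\kappa|\Ad_g^{-1}\xi|$. By separation there is a $\xi\in\mathfrak q$, depending on $g$, with
\[\nu(\xi)=1,\qquad|\xi|+|\Ad_g^{-1}\xi|\le1/\kappa.\]
The remainder $r_k(\eta)=L_\eta v_k-ik\nu(\eta)v_k$ is linear in $\eta\in\mathfrak q$. Its norm is $o(k)$, because $B$ commutes with $Q$. We have
\[ik\,g^*v_k=L_{\Ad_g^{-1}\xi}\,g^*v_k-g^*r_k(\xi).\]
Expanding in a fixed orthonormal basis $(\xi_j)$ of $\mathfrak q$, we get the pointwise bound
\[k|g^*v_k|\le\kappa^{-1}\sum_j\big(|L_{\xi_j}g^*v_k|+|g^*r_k(\xi_j)|\big)\qquad(g\in Q_2).\]
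By \eqref{fubini} and \eqref{elliptic}, $k^2\int_{Q_2}\|bg^*v_k\|_m^2\,dg=o(k^2)$.
\end{proof}

\begin{proof}[Proof of Thm.\ \ref{point}]
Take $S$, $h$ and $E_j$ from Lemma \ref{peak}. Let $\chi$ be an $N$-invariant smooth cutoff in $N\cdot S$, compactly supported modulo $N$ and equal to $1$ near $p$. Put
\[\phi_k=\chi e^{kh}/\|\chi e^{kh}\|.\]
Integrating over a ball of radius $1/k$ shows that the denominator is at least $ck^{-n}$. On $\bar M_t/N$, the function $\phi_k$ is therefore exponentially small outside any neighborhood of $p$, and $\|\dbar\phi_k\|\to0$. In particular $\phi_kE_j\to0$ weakly.

Since $(\xi_Mh)(p)=2\partial\rho_p(\xi_M)=i\mu_p(\xi)$, the sections $u_k=\phi_kE_j$ satisfy the hypotheses of Lemma \ref{key} with $\nu=\mu_p$. By \eqref{spectral}, the holomorphic vector fields $V_j=\Pi(\phi_kE_j)$ satisfy $\|V_j-\phi_kE_j\|\to0$. Given $\delta>0$, for large $k$ there is thus a point at which
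\[\sum_j|V_j-\phi_kE_j|^2<\delta|\phi_k|^2.\]
For small $\delta$, the $V_j$ are independent at that point. All translates $g^*V_j$ have the same norm, so the mean value inequality shows that $V_j$ is bounded on $M_{t/2}$. This proves (5), and Cor.\ \ref{easy} gives the other conditions.
\end{proof}

\begin{proof}[Proof of Cor.\ \ref{groups}]
By Lemma \ref{cone}, $\mu(bM)$ is not contained in $\mathcal N(G)$. Apply Thm.\ \ref{point} with $N=\{e\}$, and then Remark \ref{faithful}. If $P$ is an invariant polynomial, then $\mathcal N(G)\subset\{P=P(0)\}$. A nonzero vector tangent to the center is an invariant linear function on $\mathfrak g^*$.
\end{proof}

\section{From one function to a large Bergman space}

It remains to prove (4)$\Rightarrow$(6). We use two facts about reduced complex spaces.

\smallskip\noindent{\it Division.} Let $\mathcal J$ be a coherent subsheaf of a line bundle on $X$, generated along a compact set $C$ by sections $s_1,\dots,s_l$. Then $s\mapsto\sup_C(|s|/\max_j|s_j|)$ is a seminorm on $\Gamma(X,\mathcal J)$, continuous for locally uniform convergence. This follows from the closedness of coherent subsheaves, Cartan's Theorem B and the open mapping theorem.

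\smallskip\noindent{\it Convexity} \cite{KS,Siu}. A holomorphic map $w:X\to Y$ is \emph{$1$-convex} if there is a smooth $\phi:X\to\mathbb R$, strictly psh on some set $\{\phi>c_0\}$, such that $w$ is proper on every $\{\phi\le c\}$. If $w$ is $1$-convex and $Y$ is Stein, then $X$ is holomorphically convex.

\subsection{A weight in the interior}

\begin{prop}\label{inside}
Assume {\rm(4)}. For $-1<s<0$, the manifold $M_s$ is almost complete K\"ahler and has an anticanonical weight.
\end{prop}

\begin{proof}
By (4), the map $f:M_s\setminus\{f=0\}\to\mathbb C^*$ is $1$-convex, with $\phi=-\log(s-\rho)$. So its domain has a Remmert reduction onto a normal Stein space. The fibers which meet the collar are points. Thus the reduction is biholomorphic off the preimage of a proper analytic set. Choose a nonzero holomorphic function vanishing on that set. Removing its zeros together with those of $f$ leaves a Stein manifold, which proves the first claim.

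The translates $f\circ g$ generate an invariant coherent ideal $\mathcal I$ on $M$. Together with $0$, they form a compact subset of $\Gamma(M,\mathcal I)$. Put $F=\max_g|f\circ g|$. By division, given a compact set and $\delta>0$, there are finitely many translates $f_j$ which generate $\mathcal I$ on that set and satisfy $\max|f_j|\ge(1-\delta)F$ there.

Let $\pi:\hat M\to M$ be the blow-up of $\mathcal I$; locally it is the closure of the graph of $[f_1:\dots:f_m]$. By division again, $G$ acts continuously on $\hat M$, and $a=|f|/F$ extends to a continuous function on $\hat M$ with
\[\max_ga(gx)=1,\qquad a\circ g\to0\ \text{ locally uniformly as }g\to\infty.\]
The quotients $(f\circ g)/f$ are holomorphic on $\{a>0\}$.

Fix $s<s'<0$. The set $C=\{a\ge1/4,\ \rho\le s'\}$ is compact. Choose $f_1,\dots,f_m$ as above on a neighborhood of $\pi(C)$, with $\delta=1/4$. Put $w_j=f_j/f$ and
\[W=C\cap\{\rho<s',\ \max|w_j|<3\}.\]
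On $W$ we have $1/a\le\frac43\max|w_j|<4$, so $W$ is open. It contains the compact set $\Sigma=\{a\ge1/2,\ \rho\le s\}$, and $(\pi,w)$ embeds it in $M\times\mathbb C^m$. The function $-\log(s'-\rho)+|w|^2$ shows that $w$ is a $1$-convex map from $W$ to the polydisc of radius $3$. Hence $W$ is holomorphically convex.

On a connected compact analytic subset of $W$, the function $\rho$ and all quotients $(f\circ g)/f$ are constant. These values determine membership in any translate $gW$. Consequently, the Remmert reductions of $W$ and $gW$ have the same fiber through each common point $x$.

Consider the subsheaf of $\pi^*\Lambda|_W$ generated by its global sections. By Grauert's direct image theorem and Theorem A on the reduction, its stalk at $x$ is generated by the sections defined near the fiber through $x$. Its translates therefore agree on overlaps and define an invariant coherent sheaf $\mathcal J$ on $\pi^{-1}(M_{s'})$. Over the collar the fibers are points, so $\mathcal J=\pi^*\Lambda$ there.

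Choose $s_1,\dots,s_l\in\Gamma(W,\mathcal J)$ generating $\mathcal J$ along $\Sigma$, and put $u=\log\sum|s_i|^2$. The pairs $(g,x)$ with $x,gx\in\Sigma$ form a compact set. By division, there is a $C_0$ with $u(gx)\le u(x)+C_0$ for all such pairs. Fix $A$ with $A\log(4/3)>C_0$. For $x\in M_s$ with $F(x)\ne0$, set
\[\psi(x)=\max\{u(gx)+A\log|f(gx)|:a(gx)\ge1/2\}.\]
Since $|f(gx)|=F(x)a(gx)$, any term with $a(gx)\le3/4$ is dominated by one with $a(gx)=1$. Near a point $x_0$ we may therefore take the maximum over the fixed compact set $\{g:a(gx_0)\ge2/3\}$. This shows that $\ddb\psi+\Theta_\Lambda\ge0$ off $\{F=0\}$. The function $\psi$ is invariant and bounded above, and it is finite at points of the collar where $F\ne0$. So it extends across the analytic set $\{F=0\}$ to a weight.
\end{proof}

\subsection{Crossing the boundary}

The poles of a weight may reach the boundary, and then we cannot extend it by taking a maximum with a multiple of $\rho$. In the absence of tangency, the complexified action continues the poles. For functions which may equal $-\infty$, the inequality $|\psi-\psi'|\le C$ will mean that $\psi\le\psi'+C$ and $\psi'\le\psi+C$.

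\begin{lemma}\label{extend}
Suppose that $\mu$ has no zero on $bM$, and let $-1<s<0$. Let $L$ be the trivial bundle or $\Lambda$, and let $\mathcal H\ne\{0\}$ be a closed invariant subspace of $\LO(M_s,L)$, with orthonormal basis $(e_j)$. Then $L$ has a weight $\tilde\psi$ on $M_{1/2}$, with $e^{\tilde\psi}$ continuous, which equals $\psi=\log\sum|e_j|^2$ near $\bar M_{-1}$.
\end{lemma}

\begin{proof}
Let $X_1,\dots,X_d$ be the fields $\xi_M$ and $J\xi_M$, for $\xi$ in a basis of $\mathfrak g$. They generate a $G$-invariant $C^\infty$-module $\mathcal F$ closed under brackets. Call a family of paths \emph{tame} if the paths stay in a compact set and satisfy $\dot\gamma=\sum a_iX_i(\gamma)$ with $\int|a_i|$ uniformly bounded.

We claim that $\psi$ changes by a bounded amount along a tame family in $M_s$. The coherent sheaf generated by $\mathcal H$ is invariant, so it is stable under the Lie derivatives $L_\xi$ and $L_{J\xi}=iL_\xi$. Let $e_1,\dots,e_l$ generate it near the compact set, and put $\kappa=\sum_{j\le l}|e_j|^2$. Then $|X_i\kappa|\le C\kappa$. By division, $\kappa$ is comparable to $e^\psi=\sup\{|e|^2:e\in\mathcal H,\ \|e\|\le1\}$. Gronwall's inequality proves the claim.

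By Lemma \ref{cone}, $\mu$ has no zero on the collar. So there is a $Y\in\mathcal F$ with $Y\rho=1$ there, and averaging with $c_G$ makes $Y$ invariant. Fix $-1<s_0<s_1<s_2<s$, and let $R$ retract the collar onto $bM_{s_0}$ along $Y$. The relations $[Y,X_i]\in\mathcal F$ give a linear differential system for the transported fields, which shows that the flow of $Y$ preserves $\mathcal F$. Hence $R$ takes tame families to tame families. It follows that the invariant function $\psi^\flat=\psi\circ R$ changes by a bounded amount along tame families in the open collar. Also, $\psi-\psi^\flat$ is locally bounded on $\{-1<\rho<s\}$.

Every point of $\{s_0\le\rho\le1/2\}$ has a neighborhood $U$ which is carried into $M_s$, within the open collar, by a composition $\Phi$ of finitely many local flows of fields $J\xi_M$. Indeed, by cocompactness each step can be chosen to lower $\rho$ by a fixed small amount. These flows are holomorphic, so $\psi_U=\log\sum|\Phi^*e_j|^2$ satisfies $\ddb\psi_U+\Theta_L\ge0$. By the previous paragraph, $\psi_U-\psi^\flat$ is bounded after shrinking $U$.

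Choose finitely many $U_i'\Subset U_i$ of this kind such that the translates of the $U_i'$ cover $\{s_0\le\rho\le1/2\}$. Let $C_0>0$ bound all the $|\psi_{U_i}-\psi^\flat|$. Take smooth $\beta_i\le0$, equal to $0$ on $U_i'$ and to $-3C_0$ near $\partial U_i$, and put
\[\vartheta(x)=\sup\{(\psi_{U_i}+\beta_i)(gx):gx\in U_i\}.\]
Terms with $gx$ near $\partial U_i$ do not contribute, so locally this is a maximum over a fixed compact family. Thus $e^\vartheta$ is continuous, $|\vartheta-\psi^\flat|\le C_0$, and $\ddb\vartheta+\Theta_L\ge-C\omega$.

For large $A$, the function $\vartheta'=\vartheta+A(\rho-s_1)$ satisfies $\ddb\vartheta'+\Theta_L\ge0$. It is at most $\psi$ near $bM_{s_0}$ and at least $\psi$ near $bM_{s_2}$. Define $\tilde\psi$ to be $\psi$ on $M_{s_0}$, $\max(\psi,\vartheta')$ between the two levels, and $\vartheta'$ outside $M_{s_2}$.
\end{proof}

\begin{proof}[Proof of Thm.\ \ref{main}]
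By Cor.\ \ref{easy}, we need only deduce (6) from (4). If $\mu$ has a zero on $bM$, apply Thm.\ \ref{point} with $N=G$.

Otherwise put $s=-1/4$. Props.\ \ref{inside} and \ref{kernel} give $\Xi\in\LO(M_s,\Lambda)$ and $f_1,\dots,f_n\in\LO(M_s)$ such that
\[\Delta=(df_1\wedge\dots\wedge df_n)(\Xi)\not\equiv0.\]
Lemma \ref{extend}, applied to $\LO(M_s,\Lambda)$, gives an anticanonical weight on $M_{1/2}$.

The $df_j$ are bounded on $M_{-1/2}$, so $\Delta\in\LO(M_{-1/2})$. Apply the lemma to the closed span of its translates. We obtain an invariant psh function $\varphi_0$ on $M_{1/2}$ with $e^{\varphi_0}$ continuous. At a point of $M_{-1}$ where $\varphi_0$ is finite, some translate of $\Delta$ is nonzero, so the Bergman kernel $K_s$ is strictly psh there. Let $\chi$ be smooth, equal to $1$ on $(-\infty,-3/4]$ and to $0$ on $[-1/2,\infty)$. For large $A$, the function $\varphi_0+\chi(\rho)K_s+A\rho$ is a potential on $M_{1/2}$.
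\end{proof}

\section{Tubes with solvable symmetry groups}\label{tubes}

\subsection{Sharpness of the condition on the group}

For $m\ge2$ and real numbers $a_1<\dots<a_m$, let $G_a=\mathbb R^m\rtimes\mathbb R_{>0}$ be the group of maps $z_j\mapsto\lambda^{a_j}z_j+b_j$ of $\mathbb C^m$, with $b_j$ real. It is unimodular only when $\sum a_j=0$.

\begin{prop}
If $a_1\le0\le a_m$, then every $G_a$-bundle has a Bergman space of infinite $G_a$-dimension. Otherwise some $G_a$-bundle has Bergman space $\{0\}$.
\end{prop}

\begin{proof}
Let $\nu_j$ be the value of $\nu\in\mathfrak g^*$ on the $j$-th translation. In the first case, $|\nu_1|^{a_m}|\nu_m|^{-a_1}$ is continuous and invariant, and it vanishes at $0$. So the null cone lies in $\{\nu_1\nu_m=0\}$, and Cor.\ \ref{groups} applies.

In the second case we may assume that $0<a_1<\dots<a_m=1$. Write $z=x+iy$, $u_j=y_jy_m^{-a_j}$, and $\phi(u)=u^{2k}+\epsilon u^2$. The group acts freely and properly on $\widetilde M=\{y_m>0\}$, and cocompactly on the closure of
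\[M=\{\Psi<1\},\qquad\Psi=\sum_{j<m}\phi(u_j).\]
At $y_m=1$, the second derivative of $\Psi$ along a line in $y$-space is
\[\sum_{j<m}\Big(\phi''(u_j)\dot u_j^2-2a_j\phi'(u_j)\dot u_j\dot y_m+a_j(1-a_j)u_j\phi'(u_j)\dot y_m^2\Big).\]
For large $k$ this is at least $\sum_j\big(cu_j^{2k}\dot y_m^2+\epsilon\dot u_j^2-4\epsilon u_j^2\dot y_m^2\big)$, with $c>0$ independent of $\epsilon$. For small $\epsilon$ it is thus positive definite on $\{\Psi=1\}$, and $M$ is a $G_a$-bundle.

With $\sigma=\sum a_j$, the measure $y_m^{-2\sigma}dx\,dy$ is invariant. By the Paley--Wiener representation, each $f\in\LO(M)$ has a Fourier transform $\hat f$ with
\[\|f\|^2=\int_{\mathbb R^m}|\hat f(\xi)|^2\int_{\{\Psi<1\}}e^{-2\xi\cdot y}y_m^{-2\sigma}\,dy\,d\xi.\]
The section of $\{\Psi<1\}$ at height $y_m$ has volume $Cy_m^{\sigma-1}$. So the inner integral diverges at $y=0$ for every $\xi$, and $f=0$.
\end{proof}

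\subsection{Example}

The hypothesis of Thm.\ \ref{point} is not necessary for an individual bundle. Let the affine group act on
\[M=\{\I z>|w|^2\}\subset\{\I z>0\}\]
by $(z,w)\mapsto(\lambda^2z+b,\lambda w)$. Its null cone is all of $\mathfrak g^*$. Every nontrivial closed normal subgroup contains the translations, whose boundary orbits are nowhere complex-tangential. Nevertheless, $w^2(z+i)^{-2}$ is square-integrable for the invariant measure, which has density $(\I z)^{-3}$. So all the conditions of Thm.\ \ref{main} hold.

In this example one orbit, namely $\{w=0\}$, is a complex hypersurface. We do not know whether the conditions of Thm.\ \ref{main} hold whenever the tangent space of some orbit lies in a complex hyperplane.

\end{document}
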